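\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\flow}{\operatorname{sf}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sn}{\mathsf n}
\newcommand{\sr}{\mathsf r}
\newcommand{\pp}{\mathsf p}

\title{Relativistic atoms in strong magnetic fields:\\ screening by the Dirac sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the reduced Bogoliubov--Dirac--Fock model we estimate the charge of the polarized vacuum and compute the binding energies of an atom in a constant magnetic field, for small $Z\alpha$. Screening by the Dirac sea replaces the field strength $B$ by $\min(B,1/\alpha)$. If $Z\alpha\log(1/\alpha)$ stays below $\pi$, the critical field of the one-particle theory disappears and the neutral vacuum is stable. Above this threshold a strong field brings the energy cost of a pair asymptotically to zero.
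\end{abstract}

\noindent{\small\sl AMS classification.} {\small 35Q40, 81V10, 81Q10; 47A53, 81V45}

\section{Introduction}

In this paper we ask whether a strong magnetic field can force a nucleus to create electron--positron pairs, once the polarization of the Dirac sea is taken into account. We show that for light nuclei it cannot, and we locate the threshold.

\medskip One electron near a point nucleus of charge $Z$, in a constant field $B$ parallel to the third axis, is described by
\[
H_B-\frac\nu{|x|}\,,\qquad H_B:=\ba\cdot(-i\nabla+A)+\beta\,,\qquad A:=\tfrac B2(-x_2,x_1,0)\,.
\]
Here $\ba=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$ are the Dirac matrices, $\alpha$ is the fine-structure constant and $\nu=Z\alpha$. We take $\hbar$, $c$ and the electron mass equal to $1$, and $B=1$ corresponds to $4.4\times10^9$ Tesla. Dolbeault, Esteban and Loss \cite{DEL1} proved that the lowest eigenvalue reaches the lower continuum at a finite field $B(\nu)$, and that
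\begin{equation}\label{del}
\lim_{\nu\to0}\nu\log B(\nu)=\pi\,.
\end{equation}
Read literally, this says that every nucleus becomes critical. The same authors stress that pair creation has to be decided within quantum electrodynamics \cite{DEL2}. They also raise the question of relativistic many-electron atoms in such fields \cite[Section 1]{DEL1}.

\medskip We treat both questions in the reduced Bogoliubov--Dirac--Fock model \cite{CI,HLS1,HLS2,GLS1}, the Hartree approximation of no-photon quantum electrodynamics. One density matrix describes the sea and the real electrons, and all of them interact through their Coulomb field. Our ultraviolet cut-off keeps the Landau levels $0,\dots,N$. There is no cut-off along the field, and the nucleus remains a point. We regard $\nu>0$ and $\alpha$ as independent parameters and assume throughout that
\begin{equation}\label{H}
0<\alpha\le1\,,\quad B\ge1\,,\quad\text{and either}\quad N=0\quad\text{or}\quad\log\big((N+1)B\big)\le\alpha^{-1/4}.\tag{H}
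\end{equation}
For $N=0$ the field is arbitrary. Otherwise $N$ and $B$ may grow faster than any power of $1/\alpha$. Our results depend on the field only through
\[
B_*:=\min(B,1/\alpha)\,.
\]

The first result concerns the number $q$ of electrons in the ground state with Fermi level $\mu\in(-1,1)$. For small $\nu$, uniformly under \eqref{H},
\[
\Big\lfloor C^{-1}B_*\,e^{-\arccos(\mu)/\nu}\Big\rfloor\le q\le\Big\lfloor C\,B_*\,e^{-\arccos(\mu)/\nu}\Big\rfloor
\]
(Theorem \ref{charge}). Let $E(q)$ be the ground state energy with $q$ electrons. It follows that, as $\nu\to0$ and uniformly in the integer $q\ge1$,
\begin{equation}\label{main}
E(q)-E(q-1)=\cos\Big(\min\Big\{\pi\,,\ \nu\log_+\frac{B_*}q\Big\}\Big)+o(1)
\end{equation}
(Theorem \ref{energies}). For $q=1$ and $B\le1/\alpha$, the right hand side reaches $-1$ when $\nu\log B=\pi$, in agreement with \eqref{del}. Beyond $B=1/\alpha$ it no longer changes. Finally, if $\nu$ is small and
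\[
Z\alpha\,\log(1/\alpha)\le\pi-\epsilon\,,
\]
then {\it for every field allowed by \eqref{H}} the neutral vacuum exists, is unique and is stable against pair creation (Theorem \ref{stable}). By \eqref{main}, the constant $\pi$ cannot be increased in the energy gap asserted there. For instance, let $\nu\log(1/\alpha)=\pi/2$. Then \eqref{del} predicts a critical field $\alpha^{-2+o(1)}$, whereas the lowest empty level freezes at $O(\nu)$, in the middle of the gap.

\medskip Section 2 defines the model and constructs its minimizers. Section 3 contains the estimates. The difficulty is that close to the axis the potential shifts the phase of a wave function by an amount of order one, so that an expansion in powers of the potential is of no use. We split the lowest Landau level into one-dimensional channels and remove the singular part of the potential in each of them by a chiral gauge transformation. This shows that the nonlinear part of the induced density has a Fourier transform of size $O(\nu Z)$, which is small compared with that of the nucleus. A truncation of the Coulomb energy and convexity then determine the self-consistent potential (Theorem \ref{potential}). The charge is computed as a spectral flow.

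\medskip The screening mechanism was discovered by Shabad and Usov \cite{SU}, who computed the Coulomb potential with the one-loop polarization operator; see also \cite{MV}. Godunov, Machet and Vysotsky \cite{GMV} inserted this potential in the one-particle Dirac equation. They found numerically that nuclei with $Z$ below about $50$ never become critical. The prediction is theirs. What we add is a proof in a nonlinear, self-consistent theory, valid for any number of electrons. The reduction to a phase shift goes back to \cite{ORS}, and the use of chiral transformations to the theory of the Schwinger model \cite{Sch}. One-dimensional channels and point interactions also govern non-relativistic atoms in the strongest fields \cite{LSY}. Earlier rigorous work on the magnetized vacuum concerns weak sources \cite{GHLS} or slowly varying, purely magnetic fields \cite{GLS2}.

\medskip The model contains neither photons nor an exchange term. As in \eqref{del}, $\nu$ is small, and we claim no numerical value for the threshold at $\alpha=1/137$. Above the threshold we prove that the ground state is charged for each fixed Fermi level and that a pair costs an energy $o(1)$. We do not decide whether the positrons then escape or stay weakly bound.

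\section{Polarized vacuum and stability}

We write $x=(y,z)\in\R^2\times\R$, $k=(k_\perp,k_3)$, $p=-i\partial_z$ and $\hat\varphi(k)=\int e^{-ik\cdot x}\varphi\,dx$. Lebesgue measure on $n$-dimensional momentum space includes the factor $(2\pi)^{-n}$. Schatten norms are denoted by $\|\cdot\|_r$ and Lebesgue norms by $\|\cdot\|_{L^r}$. We set
\[
m:=\sqrt{\alpha B}\,,\qquad\Lambda:=\sqrt{(N+1)B}\,,\qquad L:=2+\log(\Lambda^2/\alpha)\,.
\]
If $N\ge1$, then $L\le C\alpha^{-1/4}$ by \eqref{H}.

\subsection{Landau levels and linear response}

We have $H_B^2=p^2+\sum_{n\ge0}(1+2nB)\,\Pi_n$, where the Landau projectors $\Pi_n$ act in the variable $y$ and commute with $H_B$; see \cite[Section 7.1.3]{T}. Their diagonal is $\operatorname{tr}\Pi_n(y,y)=c_nB/2\pi$, with $c_0=2$ and $c_n=4$ for $n\ge1$. Let $\Pi_>:=\Pi_1+\dots+\Pi_N$, and let $D$ be the restriction of $H_B$ to the range of $\Pi_0+\Pi_>$. Functions act on this space by multiplication followed by projection. We put $P_\pm:=\one(\pm D>0)$ and $X^{+-}:=P_+XP_-$, and similarly for the other blocks.

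For $g=\sum_{n\le N}g(n,p)\,\Pi_n$, let $\tau(g):=\frac B{2\pi}\sum_{n\le N}c_n\int g(n,p)\,dp$. Interpolation between $r=2$ and $r=\infty$ gives
\begin{equation}\label{kss}
\|\varphi\,g\|_r\le\|\varphi\|_{L^r}\,\tau(|g|^r)^{1/r},\qquad2\le r\le\infty\,.
\end{equation}

The range of $\Pi_0$ is spanned by the functions $\phi_\ell(y)\psi(z)$ with $\ell\ge0$ and $\psi\in L^2(\R,\C^2)$, where $\phi_\ell$ is normalized and proportional to $(x_1-ix_2)^\ell e^{-B|y|^2/4}$. If $V$ is axisymmetric, then in a suitable basis of $\C^2$
\begin{equation}\label{channels}
\Pi_0(D-V)\Pi_0=\bigoplus_{\ell\ge0}(d-v_\ell)\,,\quad d:=\sigma_3p+\sigma_1\,,\quad v_\ell(z):=\int|\phi_\ell|^2\,V(y,z)\,dy\,.
\end{equation}
The Gaussian kernel of $\Pi_0$ gives, for operators acting in the variable $y$,
\begin{equation}\label{gauss}
\|\Pi_0\varphi\|_2^2=\frac B\pi\int|\hat\varphi|^2dk_\perp\,,\qquad\|\Pi_0\varphi\Pi_0\|_2^2=\frac B\pi\int e^{-k_\perp^2/2B}|\hat\varphi|^2dk_\perp\,.
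\end{equation}

Let $\cL X:=|D|X+X|D|$. The linear response of the sea to a potential $\varphi$ is $Q_1[\varphi]:=\cL^{-1}(\varphi^{+-}+\varphi^{-+})$.

\begin{lemma}\label{linear}
There is an even, axisymmetric function $\chi=\chi_0+\chi_>$ such that $2\|\cL^{-1/2}\varphi^{+-}\|_2^2=\int\chi|\hat\varphi|^2dk$ for all real $\varphi\in H^1(\R^3)$. It satisfies $\chi\le C_{B,N}\min(k^2,|k|^{1/2})$ and
\[
\chi_0(k)=\frac B{2\pi}\,e^{-k_\perp^2/2B}\,\chi^1(k_3)\,,\qquad0\le\chi_>(k)\le CLk^2,
\]
where $c\min(k_3^2,1)\le\chi^1(k_3)\le C\min(k_3^2,1)$. If $N=0$, then $\chi_>=0$.
\end{lemma}

\begin{proof}
We have $\cL\varphi^{+-}=-i(\ba\cdot\nabla\varphi)^{+-}$, and $\cL$ dominates multiplication by $|D|$ on either side. By \eqref{kss},
\[
\|\cL^{-1/2}\varphi^{+-}\|_2^2\le\tau(|D|^{-3})\,\|\nabla\varphi\|_{L^2}^2\,.
\]
The form is invariant under translations and under rotations about the axis. It is therefore given by a multiplier $\chi\le C_{B,N}k^2$. In the same way $\|\cL^{-3/4}\varphi^{+-}\|_2\le C_{B,N}\|\varphi\|_{L^2}$ and $\|\cL^{1/4}\varphi^{+-}\|_2\le C_{B,N}\|\nabla\varphi\|_{L^2}$. Interpolating, we get $\chi\le C_{B,N}|k|^{1/2}$.

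Let $\chi_>$ be the contribution of the blocks which contain $\Pi_>$. For these, $\tau(|D|^{-3})$ can be replaced by $\tau(\Pi_>|D|^{-3})\le CL$. The remaining block is computed with \eqref{gauss}. With $\langle p\rangle=\sqrt{1+p^2}$, one finds
\[
\chi^1(k_3)=\int\Big(1-\frac{1+p(p+k_3)}{\langle p\rangle\langle p+k_3\rangle}\Big)\frac{dp}{\langle p\rangle+\langle p+k_3\rangle}\,.
\]
This function is continuous and positive for $k_3\ne0$, behaves like $k_3^2/6\pi$ at the origin, and tends to $1/\pi$ at infinity.
\end{proof}

Define $\varepsilon(k):=k^2+4\pi\alpha\chi(k)$. Distinguishing $k_\perp^2\le B$ from $k_\perp^2>B\ge m^2$, we obtain
\begin{equation}\label{eps}
\varepsilon(k)\ge c\,\big(k_\perp^2+M(k_3)^2\big)\,,\qquad M(k_3)^2:=k_3^2+m^2\min(k_3^2,1)\,.
\end{equation}

\subsection{Variational characterization of the ground state}

We adapt the framework of \cite{GLS1}. Let $\cV$ be the space of real $V\in L^6+L^2$ with $\|V\|_\cV^2:=\int\min(k^2,|k|^{1/2})|\hat V|^2dk<\infty$. It contains $|x|^{-1}$. By \eqref{kss} and interpolation, $V|D|^{-3/4}$ and $|D|^{-1/2}V|D|^{-1/2}$ are compact, with norms at most $C_{B,N}\|V\|_\cV$. In particular $D-V$ is selfadjoint and has only discrete spectrum in $(-1,1)$.

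A {\it state} is a selfadjoint operator $Q$ such that $0\le P_-+Q\le1$ and
\[
T(Q):=\Tr|D|^{1/2}(Q^{++}-Q^{--})|D|^{1/2}<\infty\,.
\]
Its charge is $q(Q):=\Tr(Q^{++}+Q^{--})$, so that $|q|\le T$. The constraint is equivalent to $Q^2\le Q^{++}-Q^{--}$, which gives $\|\cL^{1/2}Q^{+-}\|_2^2\le T(Q)$. Hence
\[
\langle\rho_Q,\varphi\rangle:=\Tr\varphi\,(Q^{++}+Q^{--})+2\operatorname{Re}\big\langle\cL^{-1/2}\varphi^{+-},\cL^{1/2}Q^{+-}\big\rangle
\]
defines a density $\rho_Q\in\cV^*$, of norm at most $C_{B,N}(T+T^{1/2})$. The energy is
\[
\cE(Q):=T(Q)-\nu\,\langle\rho_Q,|x|^{-1}\rangle+\frac\alpha2\int\frac{4\pi}{k^2}\,|\hat\rho_Q|^2\,dk\,.
\]

We also need a truncated energy. Let $\Upsilon:\R^3\to[0,\infty]$ be measurable, even and axisymmetric. For $\sn\in\C$ put
\[
\Psi_k(\sn):=\max_{|u|\le\Upsilon(k)}\big(2\operatorname{Re}\bar u\,\sn-k^2|u|^2\big)\,.
\]
The maximizer $u_k(\sn)$ is the point of the disc $|u|\le\Upsilon(k)$ nearest to $\sn/k^2$. With $\sn_Q:=4\pi(\nu-\alpha\hat\rho_Q)$, define $\hat V_Q(k):=u_k(\sn_Q(k))$ and
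\[
\cE_\Upsilon(Q):=T(Q)+\Phi(\rho_Q)\,,\qquad\Phi(\rho_Q):=\frac1{8\pi\alpha}\int\big[\Psi_k(\sn_Q)-\Psi_k(4\pi\nu)\big]\,dk\,.
\]
For $\Upsilon=\infty$ we recover $\cE$, and then $V_Q=\nu|x|^{-1}-\alpha\,\rho_Q*|x|^{-1}$.

\begin{proposition}\label{exist}
For $|\mu|<1$, the functional $\cE_\Upsilon-\mu q$ has a minimizer with axisymmetric density. Every minimizer $Q$ also minimizes
\begin{equation}\label{lin}
Q'\mapsto T(Q')-\mu\,q(Q')-\langle\rho_{Q'},V_Q\rangle
\end{equation}
among all states, and satisfies, with $H:=D-V_Q$,
\begin{equation}\label{EL}
\one(H<\mu)\le P_-+Q\le\one(H\le\mu)\,.
\end{equation}
For $\Upsilon=\infty$ all minimizers have the same potential, which we denote by $V_\mu$.
\end{proposition}

\begin{proof}
We have $\Psi_k\ge0$, $|u_k(\sn)|\le|\sn|/k^2$ and
\[
0\le\Psi_k(\sn')-\Psi_k(\sn)-2\operatorname{Re}\overline{u_k(\sn)}\,(\sn'-\sn)\le|\sn'-\sn|^2/k^2.
\]
So $\Phi$ is convex and differentiable on $\cV^*$, with derivative $-V_Q\in\cV$. Use the first inequality with $\sn=4\pi\nu$ for $|k|>K$, and $\Psi_k\ge0$ for $|k|\le K$. This gives $\Phi(\rho)\ge-\langle\rho,V_K\rangle-C_K$, where $\|V_K\|_\cV\to0$ as $K\to\infty$. Since $T-\mu q\ge(1-|\mu|)T$, the quantity $T$ is bounded along a minimizing sequence.

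After extraction, $|D|^{1/2}Q^{\pm\pm}|D|^{1/2}$ converges weakly-$*$ in the trace class and $\cL^{1/2}Q^{+-}$ converges weakly in the Hilbert--Schmidt class. The limit is a state, the densities converge weakly, and $T-\mu q$ and $\Phi$ are lower semicontinuous. Thus a minimizer exists. Its average over the rotations is again a minimizer. For $\Upsilon=\infty$, $\Phi$ is strictly convex and the density is unique.

Differentiation along segments shows that $Q$ minimizes \eqref{lin}. Adding a finite rank operator $\Delta$ with range in the domain of $|D|^{1/2}$ changes \eqref{lin} by $\Tr(H-\mu)\Delta$. The operator $\gamma:=P_-+Q$ preserves this domain. The variations $e^{tS}\gamma e^{-tS}$, with $S$ antisymmetric of finite rank and range in the domain of $H$, show that $\gamma$ commutes with $H$. For unit vectors $u$ in that domain, the variations
\begin{equation}\label{var}
\gamma+t\,|(1-\gamma)u\rangle\langle(1-\gamma)u|\,,\qquad\gamma-t\,|\gamma u\rangle\langle\gamma u|\,,\qquad0\le t\le1\,,
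\end{equation}
are admissible. They give $(1-\gamma)(H-\mu)(1-\gamma)\ge0\ge\gamma(H-\mu)\gamma$, whence \eqref{EL}.
\end{proof}

\subsection{Basic properties of the ground state energy}

For $q\in\R$, let $E(q):=\inf\{\cE(Q):q(Q)=q\}$.

\begin{proposition}\label{convex}
The function $E$ is finite and convex, and $|E(q)-E(q')|\le|q-q'|$. If a minimizer of $\cE-\mu q$ has charge $q_\mu$, then $E(q)\ge E(q_\mu)+\mu(q-q_\mu)$ for all $q$.
\end{proposition}

\begin{proof}
Only the Lipschitz bound needs an argument. Take unit vectors $u_j=\phi_0\psi_j$ in the range of $P_+$, with $\hat\psi_j$ supported in $[-1/j,1/j]$. Then $u_j\rightharpoonup0$, $Du_j-u_j\to0$, and $|u_j|^2\to0$ in $L^2\cap L^{6/5}$. For any state $Q$, the operator $|D|^{1/2}Q$ is compact, so that $(1-\gamma)u_j-u_j\to0$ in the form norm. In the limit, the first variation in \eqref{var} therefore raises both the charge and the energy by $t$. Since $E$ is continuous, $E(q+t)\le E(q)+t$. The second variation gives $E(q-t)\le E(q)+t$ in the same way.
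\end{proof}

For $q>0$, $E(q)+q$ is the energy after $q$ pairs have been created and the positrons have been sent to rest at infinity. This suggests the following notion.

\begin{definition}
The neutral vacuum is {\rm stable} if $E(0)$ is attained and $E(q)+|q|>E(0)$ for all $q\ne0$.
\end{definition}

\section{Asymptotics for the screened atom}

We fix $\delta\in(0,1)$ and consider Fermi levels with $|\mu|\le1-\delta$. From now on, the constants $c$ and $C$ depend only on $\delta$, and $\nu\le\nu_0(\delta)$ is small enough.

Let $f_\pm:\R\to[0,1]$ be smooth and nonincreasing, where $f_-$ passes from $1$ to $0$ on $[-1+\delta/2,-1+\delta]$, and $f_+$ does so on $[1-\delta,1-\delta/2]$. Let $f$ be either of them, and write $\zeta=\xi+i\eta$. The Helffer--Sj\"ostrand formula reads
\[
f(\lambda)=\frac12+\text{p.v.}\!\int\frac{d\fm(\zeta)}{\lambda-\zeta}\,,\qquad d\fm:=\frac1\pi\,\bar\partial\tilde f\,d\xi\,d\eta\,.
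\]
Here $\tilde f:=f(\xi)+\psi(\eta)\sum_{j=1}^{10}f^{(j)}(\xi)(i\eta)^j/j!$, with $\psi\in C_0^\infty$ equal to $1$ near $0$. The measure $\fm$ is supported in $|\xi|\le1-\delta/2$, and its density is at most $C\min(1,|\eta|)^{10}$. We put
\[
\omega:=\max(1,|\eta|)\,,\qquad\Omega:=\sqrt{B+\eta^2}\,.
\]
The notation $X\lesssim Y$ means $X\le C\min(1,|\eta|)^{-j}\,Y$ for some $j\le10$. Such factors are absorbed by $\fm$, so no spectral gap will be needed.

For $V\in\cV\cap L^2$, let $R:=(D-V-\zeta)^{-1}$ and $R_0:=(D-\zeta)^{-1}$. The resolvent identity gives
\begin{equation}\label{Q2}
f(D-V)-P_-=Q_1[V]+Q_2[V]\,,\qquad Q_2[V]:=\int R_0VRVR_0\,d\fm\,,
\end{equation}
and $Q_2[V]$ is trace class by \eqref{kss}. We use the same notation for $d$ and for matrix potentials in $L^2(\R)$.

\subsection{The one-dimensional problem}

For a real $v\in H^{-1}(\R)+L^\infty(\R)$ with primitive $\Theta$, define
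\[
d-v:=e^{i\Theta\sigma_3}\,\sigma_3p\,e^{-i\Theta\sigma_3}+\sigma_1\,,\qquad r_v:=(d-v-\zeta)^{-1}.
\]
If $v\in L^2+L^\infty$, this is the usual operator. For a real $b\in H^{-1}$, let $\|b\|_\omega:=\|(p^2+\omega^2)^{-1/2}b\|_{L^2}$. We split $b=\theta'+\tilde b$, with
\[
\hat\theta:=\frac{-ik\,\hat b}{k^2+\omega^2}\,,\qquad\tilde b:=\frac{\omega^2}{p^2+\omega^2}\,b\,.
\]
With $U:=e^{i\theta\sigma_3}$ we have
\begin{equation}\label{gauge}
U^*(d-v-b)U=d-v-w\,,\qquad w:=\tilde b+\sigma_1\big(1-e^{2i\theta\sigma_3}\big)\,.
\end{equation}
The potential $w$ is bounded, $\|\theta\|_{L^2}\le\|b\|_\omega$ and $\|w\|_{L^2}\le C\omega\|b\|_\omega$.

\begin{lemma}\label{res1}
Let $|\xi|\le1$. Uniformly in $v$, we have $r_v=\sr+\sr\,\mathcal C\,\sr$, where $\|\mathcal C\|\lesssim1$ and $\sr$ has a kernel of norm at most $e^{-\omega|z-z'|}$. Moreover
\[
\|r_{v+b}-r_v\|_2\lesssim\omega^{-1/2}\,\|b\|_\omega\,.
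\]
\end{lemma}

\begin{proof}
Take $\sr:=e^{i\Theta\sigma_3}(\sigma_3p-i\omega\operatorname{sgn}\eta)^{-1}e^{-i\Theta\sigma_3}$. Then $r_v^{-1}-\sr^{-1}$ has norm at most $3$, and two applications of the resolvent identity give the first claim. It implies $\|\varphi\,r_v\|_2+\|r_v\varphi\|_2\lesssim\omega^{-1/2}\|\varphi\|_{L^2}$. By \eqref{gauge},
\[
\|r_{v+b}-r_v\|_2\le|\eta|^{-1}\|w\,r_v\|_2+\|(U-1)r_v\|_2+\|r_v(U^*-1)\|_2\,,
\]
which proves the second claim.
\end{proof}

In the next two statements, $P_\pm$ and $\cL$ refer to $d$.

\begin{lemma}\label{pairs}
Let $h=d-a-w$, where $a\in H^1$ is real with $\|a\|_{L^\infty}\le\delta/4$, and $w\in L^2\cap L^\infty$ is hermitian. Let $\lambda=1-\delta/2$. If $\one(h<-\lambda)\le P_-+Q\le\one(h\le\lambda)$, then
\[
\|Q\|_2^2\le\Tr(Q^{++}-Q^{--})\le C\big(\|a'\|_{L^2}^2+\|w\|_{L^2}^2\big)\,.
\]
\end{lemma}

\begin{proof}
Put $F=\one(h\le\lambda)$ and $Y=FP_+$, so that $\Tr Q^{++}\le\|Y\|_2^2$. Let $I=(\lambda-h)F\ge0$ and $J=P_+(d-a-\lambda)P_+$. On the range of $P_+$ we have $J\ge\delta/4$ and $\|\,|d|J^{-1}\|\le C$. Moreover
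\[
IY+YJ=F(w+P_-a)P_+=:Y',\qquad\text{hence}\qquad Y=\int_0^\infty e^{-tI}\,Y'\,e^{-tJ}\,dt\,.
\]
Left multiplication by $I$ and right multiplication by $J$ are commuting nonnegative operators on the Hilbert--Schmidt class. The spectral theorem therefore gives
\[
\|Y\|_2\le\|Y'J^{-1}\|_2\le C\|w|d|^{-1}\|_2+C\|P_-aP_+\|_2\le C\big(\|w\|_{L^2}+\|a'\|_{L^2}\big)\,.
\]
For the last term we used that the derivative of the symbol of $P_+$ is square integrable. The block $Q^{--}$ is treated in the same way.
\end{proof}

The following estimate is the core of the argument. It requires no smallness of $b$.

\begin{proposition}\label{nl1}
Let $a\in H^1(\R)$ and $b\in L^2(\R)$ be real, with $\|a\|_{L^\infty}\le\delta/4$. Then for all $k\in\R$,
\[
\big|\Tr e^{-ikz}\,Q_2[a+b]\big|\le C\big(\|a'\|_{L^2}^2+\|b\|_{H^{-1}}^2\big)\,.
\]
\end{proposition}

\begin{proof}
We use \eqref{gauge} with $\omega$ replaced by $1$. Put $v=a+b$, $\tilde v=a+w$ and $\tilde r=(d-\tilde v-\zeta)^{-1}$, so that $r_v=U\tilde rU^*$. Write $w=\tilde b-2\theta\sigma_2+w_2$. The remainder $w_2$ is a combination of $\sigma_1$ and $\sigma_2$, and $|w_2|\le2\theta^2$.

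\smallskip\noindent{\sl Step 1: change of gauge.} For $\varphi\in C_0^\infty(\R)$ we claim that
\begin{equation}\label{inv}
\Tr\varphi\,(r_v-r_0)=\Tr\varphi\,(\tilde r-r_0)\,.
\end{equation}
Both operators are trace class. Since $U$ commutes with $\varphi$, the two sides differ by the trace of $\varphi\,(Ur_0U^*-r_0)$. The kernel of $r_0$ is bounded, so the matrix trace of the kernel of this operator is at most $C_\zeta|\varphi(z)|\,|\theta(z)-\theta(z')|$. The function $\theta\in H^1$ is uniformly continuous. Composing with a mollifier which tends to the identity, we see that the trace vanishes. This proves \eqref{inv}.

Replace $(a,b)$ by $(ta,tb)$ in \eqref{inv} and differentiate at $t=0$. This gives $\Tr\varphi\,r_0vr_0=\Tr\varphi\,r_0(\tilde v-w_2)r_0$. Subtracting from \eqref{inv}, we get
\[
\Tr\varphi\,r_0vr_vvr_0=\Tr\varphi\,r_0\tilde v\tilde r\tilde vr_0+\Tr\varphi\,r_0w_2r_0\,.
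\]
The three operators which multiply $\varphi$ are trace class, so the identity extends to $\varphi=e^{-ikz}$. We keep this choice from now on.

The symbol of $r_0$ is $(\sigma_3p+\sigma_1+\zeta)/(1+p^2-\zeta^2)$. In the last trace, only terms which contain a factor $\sigma_1$ from one of the two symbols survive. Hence
\[
\int|\Tr\varphi\,r_0w_2r_0|\,|d\fm|\le C\|w_2\|_{L^1}\iint\frac{dp\,d\eta}{(1+p^2+\eta^2)^{3/2}}\le C\|b\|_{H^{-1}}^2\,.
\]
It remains to estimate $\Tr\varphi\,Q_2[\tilde v]$.

\smallskip\noindent{\sl Step 2: a commutator identity.} Let $Q=f(d-\tilde v)-P_-$. We have $[d,Q]=[\tilde v,P_-+Q]$ and $[d,Q_1[\tilde v]]=[\tilde v,P_-]$. Hence $[d,Q_2[\tilde v]]=[\tilde v,Q]$. The operator $X:=\cL^{-1}(\varphi^{+-}-\varphi^{-+})$ satisfies $[d,X]=\varphi^{+-}+\varphi^{-+}$. It has the form $X=\varphi\,\mathsf x(p)$, with
\[
\mathsf x(p)=\frac{P_+(p-k)P_-(p)-P_-(p-k)P_+(p)}{\langle p-k\rangle+\langle p\rangle}\,,\qquad|\mathsf x(p)|+|\mathsf x'(p)|\le\frac C{\langle p\rangle}\,.
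\]
The diagonal blocks of $Q_2[\tilde v]$ are those of $Q$. By cyclicity,
\[
\Tr\varphi\,Q_2[\tilde v]=\Tr\varphi\,(Q^{++}+Q^{--})+\Tr[\tilde v,X]\,Q\,.
\]
To justify this, insert $\one(|p|\le j)$ on both sides of $X$ and let $j\to\infty$; the truncated symbols converge to $\mathsf x$ in $L^2$. Since $\tilde v$ commutes with $\varphi$,
\[
\|[\tilde v,X]\|_2\le C\|a'\|_{L^2}\|\mathsf x'\|_{L^2}+C\|w\|_{L^2}\|\mathsf x\|_{L^2}\,.
\]
Lemma \ref{pairs} and the bound $\|w\|_{L^2}\le C\|b\|_{H^{-1}}$ complete the proof.
\end{proof}

\subsection{Main estimates}

We now include the higher Landau levels. For an axisymmetric $V$, let $r$ and $s$ be the resolvents at $\zeta$ of the diagonal blocks $\Pi_0(D-V)\Pi_0$ and $\Pi_>(D-V)\Pi_>$, extended by zero. Let $r_0:=\Pi_0R_0$, $s_0:=\Pi_>R_0$ and $G:=\Pi_0V\Pi_>$. With $R=(D-V-\zeta)^{-1}$, the resolvent identity gives
\begin{equation}\label{blocks}
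R=r+s+rGs+sG^*r+\mathcal R\,,\qquad\mathcal R:=(rG+sG^*)\,R\,(G^*r+Gs)\,.
\end{equation}

\begin{lemma}\label{higher}
Let $V=V'+V''$ be axisymmetric, with $|\hat V'|\le C\nu/k^2$ and $\|\nabla V''\|_{L^2}\le C\nu$. For $|\xi|\le1$ we have $\|Vs_0\|+\|Vs\|\le C\nu$, $\|s\|\le C/\Omega$, and
\[
\|rG\|_2+\|G^*r\|_2\lesssim\frac{\nu B^{1/4}}{\omega^{1/2}}\,,\quad\|Gs\|_2+\|sG^*\|_2\le\frac{C\nu B^{1/4}}{\Omega^{1/2}}\,,\quad\|\mathcal R\|_1\lesssim\frac{\nu^2\sqrt B}{\omega\,\Omega}\,.
\]
\end{lemma}

\begin{proof}
Split $V'$ at frequency $K$. The low part is bounded by $C\nu K$, and the high part has $L^2$ norm at most $C\nu K^{-1/2}$. By Chebyshev's inequality, the symmetric decreasing rearrangement of $|V'|$ is at most $C\nu/|x|$. The rearrangement, Hardy and Sobolev inequalities then give
\[
\|Vu\|_{L^2}\le C\nu\,\big(\|\nabla|u|\|_{L^2}+\|u\|_{L^2}\big)\,.
\]
We have $(-i\nabla+A)^2\le H_B^2+B$, and $D^2\ge1+2B$ on the range of $\Pi_>$. By the diamagnetic inequality, $\|Vu\|_{L^2}\le C\nu\|Du\|_{L^2}$ on that range. Since $|s_0|^2\le C\,\Pi_>(D^2+\eta^2)^{-1}$, the first bounds follow from a Neumann series.

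The operator $G$ is multiplication by an operator-valued function of $z$. By \eqref{gauss},
\[
\int\|G(z)\|_2^2\,dz\le C\int\min(k^2,B)\,|\hat V|^2\,dk\le C\nu^2\sqrt B\,.
\]
Since $|s_0|^2\le C(p^2+\Omega^2)^{-1}$, this gives the bounds on $Gs$ and $sG^*$. By \eqref{channels}, the representation of Lemma \ref{res1} holds for $r$, with the operator norm in $y$ in place of the matrix norm. It yields the bounds on $rG$ and $G^*r$, and also $\|G^*rG\|\lesssim\nu^2\sqrt B$.

Let $R^>=\Pi_>R\,\Pi_>$. Then $R^>=s+sG^*rG\,R^>$. For $|\eta|\ge1$ we have $\|sG^*rG\|\le C\nu^2\le1/2$, so that $\|R^>\|\le C/\Omega$. Moreover
\[
\|\Pi_>R\|^2=\|R\,\Pi_>\|^2=|\eta|^{-1}\|\operatorname{Im}R^>\|\le\frac C{\omega\,\Omega}\,.
\]
For $|\eta|<1$, expand $R$ twice around $\xi+i$ with the resolvent identity. The same bounds follow, with an extra factor $|\eta|^{-1}$ on $\|R^>\|$, $\|\Pi_>R\|$ and $\|R\,\Pi_>\|$. Together with $\|R\|\lesssim1/\omega$, they bound each of the four terms of $\mathcal R$ as claimed.
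\end{proof}

We now choose the truncation. Let
\[
\cS:=\{k:|k_\perp|<m\,,\ |k_3|<L^{-2}\}\,,\qquad\Upsilon(k):=\frac{8\pi\nu}{\varepsilon(k)}\,\one(k\notin\cS)\,.
\]
The slab $\cS$ serves as an infrared cut-off and will be removed afterwards.

\begin{proposition}\label{nl3}
If $V$ is real and axisymmetric and $|\hat V|\le\Upsilon$, then
\[
\sup_{k\in\R^3}\big|\Tr e^{-ik\cdot x}\,Q_2[V]\big|\le C\,\nu^2/\alpha\,.
\]
\end{proposition}

\begin{proof}
By \eqref{eps},
\begin{equation}\label{L2}
\|V\|_{L^2}^2\le C\nu^2\Big(\frac1m+\frac{L^2}{m^2}\Big)\le\frac{C\nu^2L^2}{\alpha\sqrt B}\,,
\end{equation}
so that \eqref{Q2} applies. By \eqref{blocks}, the integrand of $Q_2[V]$ is
\[
(r-r_0-r_0Vr_0)+(s-s_0-s_0Vs_0)+(rGs-r_0Gs_0)+(sG^*r-s_0G^*r_0)+\mathcal R\,.
\]

\noindent{\sl The lowest level.} Write $v_\ell=a_\ell+b_\ell$, where $a_\ell$ comes from the part of $\hat V$ in the region $|k_\perp|\le m$, $|k_3|\le1$. By \eqref{eps},
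\[
\|a_\ell\|_{L^\infty}\le C\nu\int_0^1\log(1+k_3^{-2})\,dk_3\le\delta/4\,.
\]
Outside this region, $\varepsilon\ge c(k_\perp^2+m^2)$. Using \eqref{gauss} and $B/m^2=1/\alpha$, we find
\begin{equation}\label{sums}
\sum_\ell|\hat a_\ell(k_3)|^2\le\frac{C\nu^2}{\alpha\,k_3^2}\,\one(L^{-2}\le|k_3|\le1)\,,\qquad\sum_\ell|\hat b_\ell(k_3)|^2\le\frac{C\nu^2}\alpha\,.
\end{equation}
Hence $\sum_\ell(\|a_\ell'\|_{L^2}^2+\|b_\ell\|_{H^{-1}}^2)\le C\nu^2/\alpha$. Since $|\langle\phi_\ell,e^{-ik_\perp\cdot y}\phi_\ell\rangle|\le1$, Proposition \ref{nl1} bounds the contribution of the first bracket by $C\nu^2/\alpha$. This settles the case $N=0$.

\smallskip\noindent{\sl The higher levels.} The second bracket equals $s_0Vs_0Vs_0+(s_0V)^3s$. The first of these terms is analytic in the strip $|\xi|<1$. By Stokes' theorem, its integral against $\fm$ is $-\frac1{2\pi}$ times its integral in $\eta$ along $\xi=0$. The unitary matrix $\Gamma=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $D$, and commutes with $\Pi_>$ and with scalar functions. Thus $\Gamma s_0(i\eta)\Gamma^*=-s_0(-i\eta)$, and this term does not contribute to the trace. This is Furry's theorem.

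For the other term, take $\pp=3-1/L$. Since $|\hat V|\le C\nu/k^2$ and $\hat V=0$ for $|k|<e^{-L}$, the Hausdorff--Young inequality gives $\|V\|_{L^\pp}^3\le C\nu^3L^2$. Since $\Lambda^{1/L}\le C$,
\[
\tau(|s_0|^\pp)\le CB\sum_{n=1}^N(nB+\eta^2)^{(1-\pp)/2}\le CL\min(1,\Lambda/\omega)\,.
\]
By \eqref{kss}, $\|(s_0V)^3s\|_1\le\|s_0V\|_\pp^3\,\|s\|\le C\nu^3L^3\,\omega^{-1}\min(1,\Lambda/\omega)$. Its integral is at most $C\nu^3L^4$.

\smallskip\noindent{\sl The mixed terms.} We write $rGs-r_0Gs_0=(r-r_0)Gs+r_0G\,s_0Vs$. By Lemma \ref{res1} and \eqref{sums},
\[
\|r-r_0\|_2^2\lesssim\frac1\omega\sum_\ell\|v_\ell\|_\omega^2\le\frac{C\nu^2L^2}{\alpha\,\omega^2}\,.
\]
Moreover $\|s_0Vs\|_2\le C\|s_0Vs_0\|_2\le C\|V|s_0|^2\|_2$, and $\tau(|s_0|^4)\le C\Omega^{-1}\min(1,\Lambda/\omega)^2$. With Lemma \ref{higher}, whose proof also applies to $r_0G$, and with \eqref{L2}, we obtain
\[
\|rGs-r_0Gs_0\|_1\lesssim\frac{\nu^2L}{\sqrt\alpha}\,\bigg(\frac{B^{1/4}}{\omega\,\Omega^{1/2}}+\frac{\min(1,\Lambda/\omega)}\omega\bigg)\,.
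\]
The integral of this bound is at most $C\nu^2\alpha^{-1/2}L^2$. The fourth bracket is the adjoint of the third at $\bar\zeta$. Finally $\int\|\mathcal R\|_1\,|d\fm|\le C\nu^2L$.

The total is $C\nu^2(\alpha^{-1}+\alpha^{-1/2}L^2+L^4)$. This is at most $C\nu^2/\alpha$, because $L\le C\alpha^{-1/4}$.
\end{proof}

\subsection{The screened potential}

The next theorem identifies the self-consistent potential with the linearly screened one, that is, with the modified Coulomb law of \cite{SU} in the presence of our cut-off.

\begin{theorem}\label{potential}
Assume \eqref{H}, $|\mu|\le1-\delta$ and $\nu\le\nu_0(\delta)$. Then
\[
\hat V_\mu(k)=\big(1+e(k)\big)\,\frac{4\pi\nu}{\varepsilon(k)}+\hat W(k)\,,\qquad|e(k)|\le C\nu\,,\qquad\|\nabla W\|_{L^2}^2\le\frac{C\nu^2}L\,,
\]
where $W$ is real and axisymmetric.
\end{theorem}

\begin{proof}
Let $Q$ be a minimizer of $\cE_\Upsilon-\mu q$ with axisymmetric density. Put $V=V_Q$ and $H=D-V$. By construction $|\hat V|\le\Upsilon$. By \eqref{EL},
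\[
0\le P_-+Q-f_-(H)\le f_+(H)-f_-(H)\,.
\]
The right hand side is the difference of the operators $Q_2[V]$ associated with $f_+$ and $f_-$. By Proposition \ref{nl3} at $k=0$, its trace is at most $C\nu^2/\alpha$. Hence $Q-Q_1[V]$ is trace class, and the same proposition gives $|\hat\rho_Q-\chi\hat V|\le C\nu^2/\alpha$. In other words,
\[
\sn_Q=4\pi\nu\,(1+e)-4\pi\alpha\chi\hat V\,,\qquad|e|\le C\nu\le1/2\,.
\]
Outside $\cS$, the definition of $u_k$ gives $\sn_Q=(k^2+t)\hat V$ with $t=t(k)\ge0$, and $t=0$ unless $|\hat V|=\Upsilon$. Therefore $(\varepsilon+t)\hat V=4\pi\nu(1+e)$. This forces $|\hat V|<\Upsilon$, so that $t=0$. We have shown that
\[
\hat V=\frac{\sn_Q}{k^2}=\frac{4\pi\nu(1+e)}\varepsilon\quad\text{outside }\cS\,,\qquad\hat V=0\ \text{ and }\ |\sn_Q|\le C\nu\quad\text{on }\cS\,.
\]

Now let $Q'$ be a minimizer of $\cE-\mu q$, and let $W'=V_\mu-V$. Each of $Q$ and $Q'$ minimizes its own functional \eqref{lin}. Adding the two resulting inequalities, we get $\langle\rho_{Q'}-\rho_Q,W'\rangle\ge0$. On the other hand,
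\[
-4\pi\alpha\,(\hat\rho_{Q'}-\hat\rho_Q)=k^2\hat W'-\sn_Q\,\one_\cS\,.
\]
By the Cauchy--Schwarz inequality,
\[
\|\nabla W'\|_{L^2}^2\le C\nu^2\int_\cS\frac{dk}{k^2}\le C\nu^2\int_0^{L^{-2}}\log\Big(1+\frac{m^2}{k_3^2}\Big)dk_3\le\frac{C\nu^2}L\,.
\]
The function with Fourier transform $4\pi\nu(1+e)\varepsilon^{-1}\one_\cS$ obeys the same bound. We subtract it from $W'$ to obtain $W$.
\end{proof}

In each channel, this potential acts as a point interaction. Let $\delta_0$ be the Dirac mass at $z=0$, and define
\[
g_\ell:=\nu\log_+\frac{B_*}{\ell+1}\,.
\]

\begin{lemma}\label{phases}
The channel potentials of $V_\mu$ can be written as $v_\ell=g_\ell\,\delta_0+b_\ell+a_\ell$, with $\|b_\ell\|_{H^{-1}}\le C\nu(1+g_\ell)$ and $\|a_\ell\|_{L^\infty}\le C\nu$.
\end{lemma}

\begin{proof}
We have $\hat v_\ell(k_3)=\int F_\ell\,\hat V_\mu\,dk_\perp$, where $F_\ell$ is the Fourier transform of $|\phi_\ell|^2$. Put $\varrho^2=(\ell+1)/B$. Under the probability density $|\phi_\ell|^2$, the variable $B|y|^2/2$ has the Gamma law of parameter $\ell+1$. So the means of $|\log(|y|/\varrho)|$ and $(\varrho/|y|)^{1/2}$ are bounded uniformly in $\ell$. Since $F_\ell$ is the mean of the Bessel function $J_0(|k_\perp||y|)$, we get $|F_\ell|\le\min\{1,C(\varrho|k_\perp|)^{-1/2}\}$. Hence, for any $M>0$,
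\begin{equation}\label{F}
\int\frac{|F_\ell|}{k_\perp^2+M^2}\,dk_\perp\le C\Big(1+\log_+\frac1{\varrho M}\Big)\,.
\end{equation}

The part of $W$ with $|k|\le1$ is bounded by $C\|\nabla W\|_{L^2}$ and defines $a_\ell$. By the Cauchy--Schwarz inequality and \eqref{F} with $M=1$, the rest of $W$ contributes a function of $L^2$ norm at most $C\sqrt L\,\|\nabla W\|_{L^2}\le C\nu$.

For the main term, let $m_*^2=\max(1,m^2)=B/B_*$ and $\lambda=1+|\log|k_3||$. Note that $(\varrho m_*)^{-2}=B_*/(\ell+1)$ and $M(k_3)\ge m_*\min(|k_3|,1)$. By \eqref{eps} and \eqref{F},
\begin{equation}\label{F2}
\nu\int\frac{|F_\ell|}\varepsilon\,dk_\perp\le C(g_\ell+\nu\lambda)\,.
\end{equation}
The term containing $e$ therefore contributes at most $C\nu(g_\ell+\nu\lambda)$ to $\hat v_\ell$. Next, by Lemma \ref{linear},
\[
\Big|\frac1\varepsilon-\frac1{k_\perp^2+m_*^2}\Big|\le\frac{C\alpha L\,\one(N\ge1)}\varepsilon+\frac{C\,(k_3^2+m_*^2)}{(k_\perp^2+M(k_3)^2)(k_\perp^2+m_*^2)}\,.
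\]
By \eqref{F2}, the first term contributes at most $C\nu\lambda$, because $g_\ell\le\nu\log(1/\alpha)$ and $\alpha L\le C\alpha^{3/4}$ when $N\ge1$. The integral of the second term in $k_\perp$ is
\[
C\,\frac{k_3^2+m_*^2}{m_*^2}\,\frac{\log u}{u-1}\,,\qquad u:=\frac{M(k_3)^2}{m_*^2}\,.
\]
If $|k_3|\le1$, then $k_3^2\le u\le2k_3^2$. If $|k_3|\ge1$, then $1\le u\le1+k_3^2$ and $k_3^2+m_*^2\le2m_*^2u$. In both cases the expression is at most $C\lambda$.

Finally, the Bessel function $K_0$ satisfies $2K_0(t)=\log_+t^{-2}+O(1)$, so that
\[
4\pi\nu\int\frac{F_\ell}{k_\perp^2+m_*^2}\,dk_\perp=2\nu\int|\phi_\ell|^2\,K_0(m_*|y|)\,dy=g_\ell+O(\nu)\,.
\]
The main term thus differs from $g_\ell$ by at most $C\nu(1+g_\ell)\lambda$. Since $\lambda/\langle k_3\rangle\in L^2(\R)$, the lemma follows.
\end{proof}

\subsection{Asymptotic results}

\begin{theorem}\label{charge}
For each $\delta\in(0,1)$ there are $\nu_0>0$ and $C\ge1$ with the following property. If \eqref{H} holds, $\nu\le\nu_0$ and $|\mu|\le1-\delta$, then every minimizer $Q$ of $\cE-\mu q$ satisfies
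\[
\lfloor\mathcal N/C\rfloor\le q(Q)\le\lfloor C\mathcal N\rfloor\,,\qquad\mathcal N:=B_*\,e^{-\arccos(\mu)/\nu}.
\]
\end{theorem}

\begin{proof}
We use the integer $\flow(\mathsf A,\lambda)$ of the appendix. It is the net number of eigenvalues which descend through $\lambda$ as the potential in $\mathsf A$ is multiplied by $t\in[0,1]$. Let $H=D-V_\mu$. By \eqref{EL} and the appendix,
\[
\flow(H,\mu)\le q(Q)\le\flow(H,\mu+0)\,.
\]
By Theorem \ref{potential}, Lemma \ref{higher} applies to $tV_\mu$. At $\zeta=i$, together with \eqref{blocks}, it gives
\begin{equation}\label{close}
\|R-r-s_0\|\le C\nu\,,\qquad\text{uniformly in }t\in[0,1]\,.
\end{equation}
The operator $\Pi_>D$ has no spectrum in $(-1,1)$ on the range of $\Pi_>$. By Lemma \ref{flow},
\[
\sum_\ell\flow(d-v_\ell,\mu-C\nu)\le q(Q)\le\sum_\ell\flow(d-v_\ell,\mu+C\nu)\,.
\]
The sums are finite because $V_\mu|D|^{-1}$ is compact. Let $\vartheta=\arccos\mu$. We distinguish two kinds of channels.

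\smallskip\noindent{\sl First case: $g_\ell\le2\pi$.} By Lemmas \ref{res1} and \ref{phases}, at $\zeta=i$,
\begin{equation}\label{close2}
\|r_{tv_\ell}-r_{tg_\ell\delta_0}\|\le C\nu\,.
\end{equation}
The operator $d-g\delta_0$ is $d$ with the jump condition $\psi(0^+)=e^{ig\sigma_3}\psi(0^-)$. At the energy $\cos\vartheta'$, with $0<\vartheta'<\pi$, the solutions which decay at $\pm\infty$ have $\psi_2/\psi_1=e^{\mp i\vartheta'}$. The jump multiplies this ratio by $e^{-2ig}$. So $\cos\vartheta'$ is an eigenvalue if and only if $\vartheta'\equiv g$ modulo $\pi$, and it is then simple. Consequently
\[
\flow(d-g\delta_0,\cos\vartheta')=\#\{j\ge0:g>\vartheta'+j\pi\}\,.
\]
By Lemma \ref{flow}, such a channel contributes $0$, $1$ or $2$ to each sum. It contributes at least $1$ if $g_\ell>\vartheta+C\nu$, and $0$ if $g_\ell\le\vartheta-C\nu$.

\smallskip\noindent{\sl Second case: $g_\ell>2\pi$.} By Lemma \ref{flow} we may drop $a_\ell$, at the price of moving the level by $C\nu$. The remaining potential $b$ satisfies $\|b\|_{H^{-1}}\le Cg_\ell$. By \eqref{gauge}, $d-tb$ is unitarily equivalent to $d-w_t$, where $w_t$ is bounded, depends continuously on $t$ in $L^2$, and $\|w_t\|_{L^2}\le Cg_\ell$. The flow through $\lambda$ is the index of the pair $(\one(d-w_1<\lambda),P_-)$. By Lemma \ref{pairs}, its modulus is at most $Cg_\ell^2$. These channels are those with $\ell+1<\mathcal N':=B_*e^{-2\pi/\nu}$. Their number and their total contribution are bounded by
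\[
C\sum_{\ell+1<\mathcal N'}\Big(2\pi+\nu\log\frac{\mathcal N'}{\ell+1}\Big)^2\le C\,\mathcal N'\,\one(\mathcal N'>1)\,.
\]

Since $g_\ell>\vartheta\pm C\nu$ means $\ell+1<e^{\mp C}\mathcal N$, the charge lies between two integers $n_\pm$ with
\[
n_+\le C\mathcal N\,,\qquad n_-\ge\#\{\ell\ge0:\ell+1<e^{-C}\mathcal N\}-C\,\mathcal N'\,\one(\mathcal N'>1)\,.
\]
If $\mathcal N'\le1$, this gives the claim. If $\mathcal N'>1$, then $\mathcal N\ge e^{\pi/\nu}\mathcal N'$ is large, and $n_-\ge e^{-C}\mathcal N/2$ for small $\nu$.
\end{proof}

\noindent{\bf Remark.} {\sl Let $N=0$, and let $B_\mu$ be the infimum of the fields $B\ge1$ for which some minimizer is charged. If $\alpha\,e^{\arccos(\mu)/\nu}\le1/C$, then $B_\mu$ lies within a factor $C$ of $e^{\arccos(\mu)/\nu}$. If $\alpha\,e^{\arccos(\mu)/\nu}>C$, then $B_\mu=+\infty$.}

\begin{theorem}\label{energies}
As $\nu\to0$, uniformly in $\alpha$, $B$ and $N$ satisfying \eqref{H} and in the integer $q\ge1$,
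\[
E(q)-E(q-1)=\cos\vartheta_q+o(1)\,,\qquad\vartheta_q:=\min\Big\{\pi\,,\ \nu\log_+\frac{B_*}q\Big\}\,.
\]
\end{theorem}

\begin{proof}
Fix $\epsilon\in(0,1)$, let $\delta=1-\cos\epsilon$, and take $\nu$ small. If $\vartheta_q\ge2\epsilon$, choose $\mu=\cos(\vartheta_q-\epsilon)$. Then $\mathcal N\ge q\,e^{\epsilon/\nu}$, and by Theorem \ref{charge} the minimizers have charge at least $q$. Proposition \ref{convex} gives $E(q)-E(q-1)\le\cos(\vartheta_q-\epsilon)$.

If $\vartheta_q\le\pi-2\epsilon$, choose $\mu=\cos(\vartheta_q+\epsilon)$. Then $\mathcal N\le q\,e^{-\epsilon/\nu}$, the charge is at most $q-1$, and $E(q)-E(q-1)\ge\cos(\vartheta_q+\epsilon)$. In the remaining cases we use $|E(q)-E(q-1)|\le1$. The error is at most $2\epsilon$ in all cases.
\end{proof}

\begin{theorem}\label{stable}
For each $\epsilon\in(0,1)$ there is $\nu_0>0$ with the following property. Assume \eqref{H}, $\nu\le\nu_0$ and $\nu\log B_*\le\pi-\epsilon$. Then $E(0)$ has a unique minimizer $Q$, and
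\[
E(q)+|q|\ge E(0)+\big(1-\cos(\epsilon/2)\big)\,|q|\qquad\forall\,q\in\R\,.
\]
The operator $P_-+Q$ is a spectral projector of $D-V_Q$, and the lowest empty level is $\cos(\nu\log B_*)+O(\nu)$.

In particular, if $\nu\le\nu_0$ and $\nu\log(1/\alpha)\le\pi-\epsilon$, the neutral vacuum is stable for all $B$ and $N$ allowed by \eqref{H}. For $N=0$ this includes every $B\ge1$.
\end{theorem}

\begin{proof}
Take $\mu=-\cos(\epsilon/2)$. Then $\mathcal N\le e^{-\epsilon/2\nu}$. By Theorem \ref{charge}, all minimizers of $\cE-\mu q$ are neutral. They are therefore exactly the minimizers for $E(0)$, and $E(q)\ge E(0)+\mu q$ by Proposition \ref{convex}. This is the stated inequality.

All the $g_\ell$ are at most $g_0=\nu\log B_*\le\pi-\epsilon$. By \eqref{close} and \eqref{close2}, the resolvent of $H=D-V_\mu$ at $i$ is within $C\nu$ of that of $\bigoplus_\ell(d-g_\ell\delta_0)\oplus\Pi_>D$. The lowest point of the spectrum of the latter operator above $-1$ is $\cos g_0\ge-\cos\epsilon$. Hence $\mu$ is not in the spectrum of $H$, and the first point of this spectrum above $\mu$ is $\cos g_0+O(\nu)$. By \eqref{EL}, the only minimizer is $\one(H<\mu)-P_-$.
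\end{proof}

\section*{Appendix: stability of the spectral flow}

Let $(\mathsf A_t)_{0\le t\le1}$ be a norm-resolvent continuous family of selfadjoint operators without essential spectrum in $(-1,1)$, such that $\mathsf A_0$ has no spectrum there. For $\lambda\in(-1,1)$ outside the spectrum of $\mathsf A=\mathsf A_1$, let $\flow(\mathsf A,\lambda)$ be minus the spectral flow of $\mathsf A_t-\lambda$. This is a nondecreasing step function of $\lambda$, which jumps by the multiplicity at each eigenvalue of $\mathsf A$. We extend it by left continuity. The spectral flow is additive and invariant under homotopies with fixed end points, and it can be computed on the Cayley transforms \cite{BLP}.

Suppose that $\mathsf A_t=\mathsf A_0-W_t$, where $W_0=0$ and $W_t|\mathsf A_0|^{-3/4}$ is compact and continuous in $t$. The resolvent formula for the spectral projector shows that $\one(\mathsf A_t<\lambda)-\one(\mathsf A_0<0)$ is compact, and norm continuous in $t$ as long as $\lambda$ is not an eigenvalue. The index of this pair of projectors \cite{ASS} is then locally constant in $t$, and it has the same jumps in $\lambda$ as the flow. At $t=1$ it therefore equals $\flow(\mathsf A,\lambda)$. If the difference $Q$ of the two projectors is Hilbert--Schmidt, the index is $\Tr Q^3=\Tr(Q^{++}+Q^{--})$; see \cite{ASS,HLS1}.

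\begin{lemma}\label{flow}
Let $\mathsf A_t$ and $\mathsf A_t'$ be two norm-resolvent continuous families as in the first paragraph, with $\mathsf A_0=\mathsf A_0'$ and $\|(\mathsf A_t-i)^{-1}-(\mathsf A'_t-i)^{-1}\|\le\epsilon$ for all $t$. If $|\lambda|\le1-\delta/2$ and $\epsilon\le\delta/100$, then
\[
\flow(\mathsf A',\lambda-5\epsilon)\le\flow(\mathsf A,\lambda)\le\flow(\mathsf A',\lambda+5\epsilon)\,.
\]
\end{lemma}

\begin{proof}
The Cayley transforms $\mathsf C_t=1+2i(\mathsf A_t-i)^{-1}$ and $\mathsf C_t'$ differ by at most $2\epsilon$. So $\mathsf C'_t=\mathsf C_te^{iS_t}$, where $S_t$ is selfadjoint and continuous in $t$, with $S_0=0$ and $\|S_t\|\le4\epsilon$. Consider the homotopy $\mathsf C_te^{isS_t}$, $0\le s\le1$. Its essential spectrum stays within $4\epsilon$ of that of $\mathsf C_t$, and thus avoids the image of $[-1+\delta/4,1-\delta/4]$.

On the edge $t=1$ the path is analytic in $s$, and its eigenvalues in this arc move with angular speed at most $4\epsilon$. The image of the level $\lambda+5\epsilon s$ moves with angular speed at least $5\epsilon$. It can therefore only overtake eigenvalues, and the second inequality follows by homotopy invariance. For the first one, use the level $\lambda-5\epsilon s$.
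\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, The index of a pair of projections, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BLP} B. Booss-Bavnbek, M. Lesch, J. Phillips, Unbounded Fredholm operators and spectral flow, Canad. J. Math. 57 (2005), 225--250.

\bibitem{CI} P. Chaix, D. Iracane, From quantum electrodynamics to mean-field theory I, J. Phys. B 22 (1989), 3791--3814.

\bibitem{DEL1} J. Dolbeault, M. J. Esteban, M. Loss, Relativistic hydrogenic atoms in strong magnetic fields, Ann. Henri Poincar\'e 8 (2007), 749--779.

\bibitem{DEL2} J. Dolbeault, M. J. Esteban, M. Loss, Characterization of the critical magnetic field in the Dirac--Coulomb equation, J. Phys. A 41 (2008), 185303.

\bibitem{GMV} S. I. Godunov, B. Machet, M. I. Vysotsky, Critical nucleus charge in a superstrong magnetic field: effect of screening, Phys. Rev. D 85 (2012), 044058.

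\bibitem{GHLS} P. Gravejat, C. Hainzl, M. Lewin, \'E. S\'er\'e, Construction of the Pauli--Villars-regulated Dirac vacuum in electromagnetic fields, Arch. Ration. Mech. Anal. 208 (2013), 603--665.

\bibitem{GLS1} P. Gravejat, M. Lewin, \'E. S\'er\'e, Ground state and charge renormalization in a nonlinear model of relativistic atoms, Comm. Math. Phys. 286 (2009), 179--215.

\bibitem{GLS2} P. Gravejat, M. Lewin, \'E. S\'er\'e, Derivation of the magnetic Euler--Heisenberg energy, J. Math. Pures Appl. 117 (2018), 59--93.

\bibitem{HLS1} C. Hainzl, M. Lewin, \'E. S\'er\'e, Existence of a stable polarized vacuum in the Bogoliubov--Dirac--Fock approximation, Comm. Math. Phys. 257 (2005), 515--562.

\bibitem{HLS2} C. Hainzl, M. Lewin, \'E. S\'er\'e, Self-consistent solution for the polarized vacuum in a no-photon QED model, J. Phys. A 38 (2005), 4483--4499.

\bibitem{LSY} E. H. Lieb, J. P. Solovej, J. Yngvason, Asymptotics of heavy atoms in high magnetic fields I, Comm. Pure Appl. Math. 47 (1994), 513--591.

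\bibitem{MV} B. Machet, M. I. Vysotsky, Modification of Coulomb law and energy levels of the hydrogen atom in a superstrong magnetic field, Phys. Rev. D 83 (2011), 025022.

\bibitem{ORS} V. N. Oraevskii, A. I. Rez, V. B. Semikoz, Spontaneous production of positrons by a Coulomb center in a homogeneous magnetic field, Sov. Phys. JETP 45 (1977), 428.

\bibitem{Sch} J. Schwinger, Gauge invariance and mass II, Phys. Rev. 128 (1962), 2425--2429.

\bibitem{SU} A. E. Shabad, V. V. Usov, Modified Coulomb law in a strongly magnetized vacuum, Phys. Rev. Lett. 98 (2007), 180403.

\bibitem{T} B. Thaller, The Dirac Equation, Springer, Berlin, 1992.

\end{thebibliography}
\end{document}
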